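\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.15cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\setlist{itemsep=.1em,topsep=.25em}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}\newcommand{\sW}{\mathsf W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title{Small-time Wasserstein action\\for KPZ and $\Phi^4_3$ to all orders}
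\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We expand to every order the small-time Wasserstein action of centered
KPZ and dynamical $\Phi^4_3$ with zero initial data. The expansion holds
in every Sobolev metric in which the Gaussian law has a second moment.
For KPZ in $L^2$ it is a series in $t^{1/2}$, and we compute its first
nonlinear coefficient. For $\Phi^4_3$ in $H^{-3/4}$, the relative
correction was known to be $O(t^{1/8-})$. We show that it has exact order
$t^{1/2}$ and is followed by a term $t\log(1/t)$, both with explicit
constants. This answers two questions of Assaad. The proof builds the
minimum current from Appell polynomials and operator bounds on one
Malliavin derivative.
\end{abstract}

\section{Introduction}

At what order does the speed of a stochastic field detect its
nonlinearity? Consider the centered KPZ profile and the dynamical
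$\Phi^4_3$ field with zero initial data. Assaad \cite{A} proved that the
squared Wasserstein speed of their laws, called the action, is Gaussian
to leading order as $t\downarrow0$. That paper bounds the nonlinear
correction and asks for its leading term in both models
\cite[Section~5]{A}. We find these terms and expand the action to every
order.

The obstacle is a projection. The action is the squared norm of the
gradient part of a velocity, and the space of gradients depends on the
law. Thus an expansion of the field does not by itself expand the action.
Moreover, the number of active modes diverges as $t\downarrow0$, and the
nonlinear part of the field is rougher than a Cameron--Martin shift.
We need a construction that uses neither a density nor the dimension.

\subsection{An expansion at the level of the law}

Let $\rho_t$ be a curve of laws on a Hilbert space $H$. We define its
action at every time by
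\begin{equation}\label{action}
 \cA_\rho(t)=\sup_\varphi\Bigl\{2\limsup_{h\to0}\frac1h
 \int\varphi\dd(\rho_{t+h}-\rho_t)-\int\|\nabla\varphi\|_H^2\dd\rho_t\Bigr\}.
\end{equation}
Here $\varphi$ depends on finitely many coordinates and has bounded first
and second derivatives. When the limits exist, \eqref{action} is the
squared norm of the minimum current, as in \cite{A}. For an absolutely
continuous curve it equals $|\dot\rho_t|_{W_2}^2$ almost everywhere
\cite[Chapter~8]{AGS}.

Write $\cA_g$ for the action at coupling $g$. Theorem~\ref{principle}
gives coefficients $\cC_n(t)$, independent of $g$, with $\cC_0=\cA_0$ and
\begin{equation}\label{expansion}
 |\cC_n(t)|\le Ct^{n\theta-\delta}\cA_0(t),\qquad
 \Bigl|\cA_g(t)-\sum_{n<M}g^n\cC_n(t)\Bigr|\le Ct^{M\theta-\delta}\cA_0(t)
\end{equation}
for all $n,M$, all $\delta>0$ and every small $t$. The gain is
$\theta=1/4$ for KPZ and $\theta=1/2$ for $\Phi^4_3$. Each $\cC_n$ is
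computed from finitely many Wiener chaoses by \eqref{neumann}.

\subsection{The two full-field results}

For $\partial_th=\nu\partial_x^2h+\frac g2{:}(\partial_xh)^2{:}+\sigma\xi$
on the circle, with the mean of $h$ removed, \eqref{expansion} holds in
$H^{-s}$ for every $s>-1/2$. In $L^2$, Theorem~\ref{kpz} gives a complete
asymptotic series
\[
 t^{3/2}\cA_g(t)\sim\frac{\sigma^2[\zeta(3/2)-1]}{16\sqrt{2\pi\nu}}
 +\Bigl(c_{\rm KPZ}\,g^2-\frac{\sigma^2}4\Bigr)t^{1/2}
 +\sum_{j\ge2}c_j(g)t^{j/2}.
\]
The constant $c_{\rm KPZ}$ is explicit and strictly positive.

For $\Phi^4_3$ on $\T^3$, with linear part $\mu-\nu\Delta$ and noise
amplitude $\sqrt{2a}$, \eqref{expansion} holds in $H^{-s}$ for every
$s>1/2$. In $H^{-3/4}$, Theorem~\ref{phi} gives
\[
 t^{7/4}\bigl(\cA_g(t)-\cA_0(t)\bigr)
 =K_1g\,t^{1/2}-K_2g^2\,t\log(1/t)+O(t),
\]
with explicit $K_1,K_2>0$. The first term comes from the Wick counterterm
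in the initial layer. The logarithm comes from the sunset counterterm.

\subsection{Why one Malliavin derivative suffices}

Realize the law by a random variable $Y$ with velocity $V$. If $\Xi$ is a
divergence-free field on Wiener space, then $DY[\Xi]$ is orthogonal to
all gradients. Hence an identity
\[
 V=\nabla\varphi(Y)+DY[\Xi]+\text{small error}
\]
bounds the action from above and from below. We solve it order by order.
Each step is a Gaussian Hodge decomposition.

Substituting $Y$ into a Wick polynomial creates contractions that grow
with the number of modes. We use instead the Appell polynomials of the
law of $Y$. They are centered, and their gradients are again Appell
polynomials. The Gaussian Poincar\'e inequality therefore bounds them
through the operator norm of $DY$ alone. In both models $DY$ maps the
noise space into $H^{1-\delta}$, which misses the Cameron--Martin space
by an arbitrarily small power. A spectral cutoff at a large power of
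$1/t$ makes this loss harmless.

\subsection{Contribution and relation to existing work}

The closest work is \cite{A}, which poses the problem and computes
$\cA_0$. It bounds the relative correction by $O(t^{1/2})$ for KPZ in
$L^2$ and by $O(t^{1/8-\delta})$ for $\Phi^4_3$ in $H^{-3/4}$. Its
metrics range over $0\le s<1/2$ and $1/2<s<1$ respectively. We obtain all
orders, the full range of metrics, and the first coefficients. Unlike
\cite{A}, we do not treat the Galerkin approximations.

Two ideas come from \cite{A}. The first is to discard variations that
preserve the law. That paper uses one linear rotation of the noise; we
use nonlinear divergence-free fields. The second is to bound the response
of $\Phi^4_3$ by a weighted quartic entropy and Gaussian isoperimetry.
This in turn builds on \cite{JP,MMP,CLL}. A different route to moments of
the response is given in \cite{DHYZ}.

The Hodge decomposition on Wiener space is due to Shigekawa \cite{Shi}.
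Appell polynomials are classical \cite{Ans}, and iterated Poincar\'e
inequalities are a standard tool in concentration \cite{AW}. Appell
tensors also appear, as repeated centered primitives, in recent work on
the Poincar\'e constant of log-concave measures \cite{BK}. Perturbation
series for $\Phi^4_2$ correlations are justified by SPDE methods in
\cite{SZZ}. For $\Phi^4_3$ we use the local theory of \cite{H} and the
global existence results of \cite{MW,MoW}.

Section~\ref{common} proves the expansion under three hypotheses.
Sections~\ref{sec:kpz} and~\ref{sec:phi} compute the coefficients. The
appendices verify the hypotheses.

\section{A common principle for the expansion of the action}\label{common}

Let $A$ be self-adjoint on a real Hilbert space $H_0$, with eigenbasis
$(e_j)$ and eigenvalues $\lambda_j>0$ such that
$\#\{j:\lambda_j\le\Lambda\}\sim C_A\Lambda^\alpha$, $\alpha>0$. Fix $a>0$
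and $s>\alpha-1$. The transport space $H=H_s$ has norm
$\|A^{-s/2}x\|_{H_0}$. Put
\[
 q_j=a\frac{1-e^{-2t\lambda_j}}{\lambda_j},\qquad
 b_j=\frac{\lambda_j}{e^{2t\lambda_j}-1},\qquad
 G_j=\frac{\lambda_j^s}{q_j},\qquad
 \cA_0(t)=\sum_j\lambda_j^{-s}b_j^2q_j,
\]
and let $Q,B,G$ be the corresponding diagonal operators. We have
$\dot q_j=2b_jq_j$ and $q_j^{-1}\asymp t^{-1}+\lambda_j$. Splitting sums at
$\lambda_j=1/t$ gives, for small $t$ and $0\le\delta<1+s-\alpha$,
\begin{equation}\label{trace}
 t/C\le t^2\cA_0\le C,\qquad
 \sum_j\lambda_j^{\delta-s}q_j\le Ct^{2-\delta}\cA_0.
\end{equation}

Let $\xi$ be isonormal over $\cK$, with Malliavin derivative $D$ and
divergence $D^*$ \cite{Nu}. A random \emph{polynomial} is an element of a
finite sum of chaoses. For a vector-valued $Y$, we regard $DY$ as a random
operator on $\cK$, defined coordinate by coordinate. We write
$\|\cdot\|_p$ for norms in $L^p(\Omega)$ and use two facts.
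\begin{enumerate}[label=(G\arabic*)]
\item For Hilbert-valued $F$ and $2\le p<\infty$,
$\|F-\E F\|_p\le C_p\|\,|DF|_{\rm HS}\|_p$ \cite[Theorem~2.2]{Pis}.
\item On Banach-valued polynomials of degree at most $d$, all $L^p$ norms
are equivalent, with constants depending only on $d$ and the exponents
\cite[Section~3.2]{LT}. By Paley--Zygmund, a bound on an event of
probability at least $1-c_d$ therefore holds in every $L^p$, up to a
constant.
\end{enumerate}

For each small $t$ and for $\tau$ near $1$, we are given
$Y^\tau\in L^2(\Omega;H)$ with law $\rho_{g,\tau t}$. We are also given
centered polynomials $Y_n^\tau$, $n\ge0$, independent of $g$ and of
degree bounded in terms of $n$. They are differentiable in $L^2(\Omega;H)$
at $\tau=1$, with derivatives $V_n$. The variable $Y_0^\tau$ lies in the
first chaos and has covariance $Q(\tau t)$. We omit $\tau$ when it equals
$1$, and put
\[
 Y^{[m]}=\sum_{n\le m}g^nY_n,\qquad V^{[m]}=\sum_{n\le m}g^nV_n,\qquad
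 R_m^\tau=Y^\tau-\sum_{n\le m}g^nY_n^\tau .
\]
We assume that there are $\theta>0$ and $C_0$ such that, for all $n,m$,
$p<\infty$, $\delta>0$ and small $t$,
\begin{align}
 \bigl\|\,\|Q^{-1/2}A^{-\delta}DY_n\|_{\cK\to H_0}\bigr\|_p
 &\le Ct^{n\theta-\delta},\tag{H1}\label{H1}\\
 \|\langle V_n,e_j\rangle_{H_0}\|_2
 &\le Ct^{n\theta-\delta}\lambda_j^\delta q_j^{1/2}
 \quad\text{for all }j,\tag{H2}\label{H2}\\
 \bigl\|\,\|DR_m\|_{\cK\to H}\bigr\|_p
 +\limsup_{\tau\to1}\frac{\|R_m^\tau-R_m\|_{L^2(\Omega;H)}}{|\tau-1|}
 &\le Ct^{m\theta/2-C_0}.\tag{H3}\label{H3}
\end{align}
Constants and the threshold for $t$ may depend on $n,m,p,\delta$, and in
\eqref{H3} on $g$.

\begin{theorem}[Expansion of the action]\label{principle}
Under \eqref{H1}--\eqref{H3}, there are coefficients $\cC_n(t)$,
determined by the $Y_n^\tau$, such that $\cC_0=\cA_0$ and
\eqref{expansion} holds.
\end{theorem}

For $Y,V\in L^2(\Omega;H)$, let $\Pi_Y$ be the orthogonal projection onto
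the closure of the gradients $\nabla\varphi(Y)$, and set
\[
 \fa(Y,V)=\|\Pi_YV\|_2^2
 =\sup_\varphi\bigl\{2\E\langle V,\nabla\varphi(Y)\rangle_H
 -\|\nabla\varphi(Y)\|_2^2\bigr\}.
\]
By \eqref{H3}, the quotients $(Y^\tau-Y)/(\tau-1)$ are bounded in
$L^2(\Omega;H)$. Taylor's formula for $\varphi$ gives
\begin{equation}\label{jets}
 t^2\cA_g(t)=\sup_V\fa(Y,V),
\end{equation}
where $V$ ranges over their weak limit points as $\tau\to1$.

\subsection{Separating gradients from variations that preserve the law}

Let $E$ be a Euclidean space and $y$ a random vector in $E$. For a
vector-valued polynomial $f$ on $E$, there is a unique polynomial $f^y$
with $\E f^y(x+y)=f(x)$ for all $x$, since averaging is unipotent. This is
the Appell transform of $f$. It commutes with differentiation. Put
\[
 \sW^yf=f^y(y),\qquad
 \|f\|_*^2=\sum_k\frac1{k!}|\nabla^kf(0)|_{\rm HS}^2 .
\]
If $y$ is standard Gaussian, $f^y$ is the Wick ordering of $f$ and
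$\|\sW^yf\|_2=\|f\|_*$. In the next two lemmas, no constant depends on
$\dim E$.

\begin{lemma}[Appell polynomials]\label{appell}
Let $\deg f\le d$, $p\ge2$ and $p'=2^dp$. If the operator norms of $Dy$
and $Dy'$ are bounded in $L^{p'}$ by a constant, then
\[
 \|\sW^yf\|_p\le C\|f\|_*,\qquad
 \|\sW^yf-\sW^{y'}f\|_p\le C\bigl\|\,\|Dy-Dy'\|_{\rm op}\bigr\|_{p'}\|f\|_* .
\]
If $y=\sum_{n\le m}g^ny_n$, then $\sW^yf=\sum_ng^n\sW_nf$ is a finite sum,
and $\sW_n$ depends only on $y_0,\dots,y_n$. If also
$\|\,\|g^nDy_n\|_{\rm op}\|_{p'}\le C\epsilon^n$ for all $n\le m$, then
$\|g^n\sW_nf\|_p\le C\epsilon^n\|f\|_*$.
\end{lemma}
\begin{proof}
The definition and the chain rule give
\[
 \E\,\sW^yf=f(0),\qquad D\,\sW^yf=(Dy)^*\,\sW^y(\nabla f),\qquad
 \|\nabla f\|_*\le\sqrt d\,\|f\|_* .
\]
The adjoint acts on one tensor slot, so only its operator norm enters.
By (G1) and H\"older,
$\|\sW^yf\|_p\le|f(0)|+C\|\,\|Dy\|_{\rm op}\|_{2p}\|\sW^y\nabla f\|_{2p}$.
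Induction on $d$ proves the first bound. The difference
$\sW^yf-\sW^{y'}f$ is centered, with derivative
$(Dy-Dy')^*\sW^y\nabla f+(Dy')^*(\sW^y-\sW^{y'})\nabla f$. For $n\ge1$,
$\sW_nf$ is centered, with derivative
$\sum_{j\le n}(Dy_j)^*\sW_{n-j}\nabla f$. The same induction applies to
both.
\end{proof}

\begin{lemma}[Gaussian Hodge decomposition]\label{hodge}
Let $y_0$ be a standard Gaussian vector of $E$ in the first chaos, and let
$G>0$ be symmetric on $E$. Every $E$-valued polynomial $R$ of degree at
most $d$ has a decomposition
\[
 R=\sW^{y_0}(G\nabla f)+Dy_0[\Xi],\qquad D^*\Xi=0,\qquad
 \|G\nabla f\|_*+\|\Xi\|_2\le C_d\|R\|_2 .
\]
Here $\deg f\le d+1$, $\Xi$ is a $\cK$-valued polynomial of degree at most
$d$, and $C_d$ does not depend on $G$.
\end{lemma}
\begin{proof}
Identify $E$ with a subspace of $\cK$, so that $Dy_0$ is the projection
onto $E$. It suffices to treat $R=I_k(r)$, with
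$r\in E\otimes\cK^{\odot k}$. Number the slots $0,\dots,k$, and let $r^E$
be the component of $r$ in $E^{\otimes(k+1)}$. Put
\[
 \psi=(k+1)\Bigl(\sum_iG^{(i)}\Bigr)^{-1}\Sym r^E,\qquad
 f(x)=\frac{\langle\psi,x^{\otimes(k+1)}\rangle}{k+1},\qquad
 r'=r-G^{(0)}\psi .
\]
Then $\sW^{y_0}(G\nabla f)=I_k(G^{(0)}\psi)$ and
$|G^{(0)}\psi|\le(k+1)|r|$. Since $\Sym G^{(0)}\psi=\Sym r^E$, the tensor
$\Sym r'$ has no component in $E^{\otimes(k+1)}$. Let $P_\perp$ project
onto $E^\perp$. On such tensors $N_\perp=\sum_iP_\perp^{(i)}\ge1$. Set
\[
 z=r'-(k+1)P_\perp^{(0)}N_\perp^{-1}\Sym r',\qquad\Xi=I_k(z).
\]
Then $|z|\le(k+2)|r'|$, $Dy_0[\Xi]=I_k(r')$ and
$D^*\Xi=I_{k+1}(\Sym z)=0$.
\end{proof}

Let $P$ project onto $E=\operatorname{span}\{e_j:\lambda_j\le\Lambda\}$,
with the norm of $H_0$. Put $y_n=Q^{-1/2}PY_n$ and $w_n=Q^{-1/2}PV_n$.
Lemma~\ref{hodge} determines successively polynomials $f_n$ and
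divergence-free fields $\Xi_n$ with
\begin{equation}\label{recursion}
 w_n=\sum_{j\le n}\bigl(\sW_j(G\nabla f_{n-j})+Dy_j[\Xi_{n-j}]\bigr).
\end{equation}
Their degrees are bounded in terms of $n$. Define
\[
 U_n=Q^{1/2}\sum_{j\le n}\sW_j(G\nabla f_{n-j}),\qquad
 t^2\cC_n^\Lambda=\sum_{i+j=n}\E\langle U_i,U_j\rangle_H .
\]

\begin{lemma}[An approximate minimum current]\label{approx}
Put $c=(1+s-\alpha)/4$. There is $C_1=C_1(s,\alpha)$ with the following
property. Fix $0<\eta\le c/2$, then $m$ large, then $p$ large. Let $t$ be
small, $\Lambda\ge1/t$ and $|g|\le\varrho:=t^{-\theta}\Lambda^{-\eta}$.
Suppose that a pair $(Y,V)$ satisfies
\begin{equation}\label{close}
 \bigl\|\,\|DY-DY^{[m]}\|_{\cK\to H}\bigr\|_p+\|V-V^{[m]}\|_2\le\Lambda^{-C_1}.
\end{equation}
Then there is a polynomial $\varphi$ of the modes in $E$ such that
\[
 \|\Pi_YV-\nabla\varphi(Y)\|_2
 +\Bigl|\fa(Y,V)-t^2\sum_{n<m}g^n\cC_n^\Lambda\Bigr|\le C\Lambda^{-c}.
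\]
The same holds, with the same constants, if $\Pi_Y$, $G$ and
$\cC_n^\Lambda$ are formed with any weaker diagonal norm.
\end{lemma}
\begin{proof}
\emph{The formal solution.}
Take $\delta=\eta/4$, $\epsilon=\Lambda^{-\eta/2}$ and
$S=\Lambda^{(\alpha+\eta)/2}$. Since $\Lambda\ge1/t$, \eqref{H1} and
\eqref{H2} give
$\|\,\|g^nDy_n\|_{\rm op}\|_p\le C\epsilon^n$ and
$\|g^nw_n\|_2\le CS\epsilon^n$. Lemmas~\ref{appell} and~\ref{hodge},
(G2) and induction in \eqref{recursion} yield
\[
 \|g^nG\nabla f_n\|_*+\|g^n\Xi_n\|_4\le CS\epsilon^n .
\]
Put $f=\sum_{n<m}g^nf_n$, $\Xi=\sum_{n<m}g^n\Xi_n$, $y=Q^{-1/2}PY$ and
$\varphi(x)=f^y(Q^{-1/2}Px)$. Then
\[
 U:=\nabla\varphi(Y)=Q^{1/2}\sW^y(G\nabla f).
\]
By (G1), $y$ has enough moments for $U$ to lie in the range of $\Pi_Y$.
For every test $\phi$,
$\E\langle\nabla\phi(Y),DY[\Xi]\rangle_H=\E[\phi(Y)D^*\Xi]=0$. Hence
\[
 \|\Pi_YV-U\|_2\le\|V-U-DY[\Xi]\|_2 .
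\]

\emph{The error.}
Suppose first that $(Y,V)=(Y^{[m]},V^{[m]})$. By \eqref{recursion}, the
$P$-component of the error contains only orders $g^n$ with $n\ge m$. As
$Q^{1/2}:H_0\to H$ is bounded, its norm is $O(S\epsilon^m)$. For the high
modes, \eqref{H1} and \eqref{H2} give
\[
 \|(1-P)V\|_2\le C\Lambda^{\eta/2-2c},\qquad
 \|(1-P)DY[\Xi]\|_2\le C\Lambda^{(\eta-1-s)/2}S=C\Lambda^{\eta-2c}.
\]
For a general pair, use $\|Q^{-1/2}P\|_{H\to H_0}\le C\Lambda^{(1+|s|)/2}$
and Lemma~\ref{appell}. They show that $V$, $U$ and $DY[\Xi]$ change by at
most $CS\Lambda^{(1+|s|)/2-C_1}$. For $C_1$ and $m$ large, we obtain
$\|\Pi_YV-U\|_2\le C\Lambda^{\eta-2c}$.

\emph{The action.}
By \eqref{H2} and \eqref{trace}, $\|V\|_2\le C\Lambda^{\eta/2}$. Thus
$|\fa(Y,V)-\|U\|_2^2|\le C\Lambda^{-c}$. For the polynomial pair,
$\|U\|_2^2-t^2\sum_{n<m}g^n\cC_n^\Lambda=O(S^2\epsilon^m)$. This proves
the claim. A weaker norm changes $G$, which affects no constant, and
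decreases every error.
\end{proof}

\subsection{Removing the cutoff}

\begin{proof}[Proof of Theorem~\ref{principle}]
\emph{The coefficients.}
Lemma~\ref{approx} applies to $(Y^{[m]},V^{[m]})$ for every
$|g|\le\varrho$. For a polynomial $F$ of degree less than $m$, the
coefficient of $g^n$ is at most $C_m\varrho^{-n}\sup_{|g|\le\varrho}|F|$.
Comparing two cutoffs $\Lambda\le\Lambda'\le2\Lambda$ therefore gives
$t^2|\cC_n^\Lambda-\cC_n^{\Lambda'}|\le Ct^{n\theta}\Lambda^{n\eta-c}$.
Choose $n\eta\le c/2$ and sum dyadically. The limit $\cC_n$ exists, and
\begin{equation}\label{rate}
 t^2|\cC_n^\Lambda-\cC_n|\le Ct^{n\theta}\Lambda^{-c/2}\qquad(\Lambda\ge1/t).
\end{equation}
By \eqref{H2} and \eqref{trace},
$\fa(Y^{[m]},V^{[m]})\le\|V^{[m]}\|_2^2\le Ct^{2-\delta}\cA_0$ for
$|g|\le\varrho$. Hence
\[
 t^2|\cC_n^\Lambda|\le Ct^{n\theta}\Lambda^{n\eta}
 \bigl(t^{2-\delta}\cA_0+\Lambda^{-c}\bigr).
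\]
Take $\Lambda=t^{-K}$ with $K\ge\max(1,2/c)$, and then $nK\eta\le\delta$.
With \eqref{trace} and \eqref{rate}, this proves the first bound in
\eqref{expansion}.

\emph{The remainder.}
Fix $g$ and $M$. Take $\Lambda=t^{-K}$ with $K\ge1$ and
$Kc/2\ge M\theta+1$, and take $K\eta<\theta$. Then $|g|\le\varrho$ for
small $t$. For large $m\ge M$, \eqref{H3} gives \eqref{close} for every
pair in \eqref{jets}. Lemma~\ref{approx} and \eqref{rate} yield
$t^2|\cA_g-\sum_{n<m}g^n\cC_n|\le Ct^{M\theta+1}$. Now use \eqref{trace},
and bound the terms with $M\le n<m$ by the first part. The identity
$\cC_0=\cA_0$ is shown in Proposition~\ref{firsttwo}.
\end{proof}

\subsection{The coefficients in terms of cumulants}

In this subsection $Y^\tau=\sum_ng^nY_n^\tau$ is a formal series, and a
dot denotes $t^{-1}\partial_\tau$ at $\tau=1$. In both applications this
is the time derivative. For polynomials on $E$, put
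\[
 \ell(\varphi)=t^{-1}\partial_\tau\E\varphi(Y^\tau),\qquad
 \mathsf E(\varphi,\phi)=\E\langle\nabla\varphi(Y),\nabla\phi(Y)\rangle_H,
\]
with coefficients $\ell_n,\mathsf E_n$. By \eqref{recursion},
$U=\sum_ng^nU_n$ equals $t\nabla\varphi(Y)$ for a formal series of
polynomials $\varphi$ such that $\mathsf E(\varphi,\cdot)=\ell$. The form
$\mathsf E_0$ is diagonal on Wick polynomials. For a symmetric tensor
$\psi$ it takes the value
\begin{equation}\label{E0}
 k!\sum_j\psi_j^2\,q_{j_1}\cdots q_{j_k}(G_{j_1}+\dots+G_{j_k})
 \quad\text{on}\quad\sum_j\psi_j\,{:}x_{j_1}\cdots x_{j_k}{:}\,.
\end{equation}
So $\mathsf E_0$ is invertible modulo constants, and
\begin{equation}\label{neumann}
 \cC_n^\Lambda=\sum_{r\ge0}(-1)^r\sum\ell_{n_0}\mathsf E_0^{-1}
 \mathsf E_{n_1}\mathsf E_0^{-1}\cdots\mathsf E_{n_r}\mathsf E_0^{-1}\ell_{n_{r+1}}.
\end{equation}
The inner sum is over $n_0+\dots+n_{r+1}=n$ with $n_1,\dots,n_r\ge1$.

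Let $c_j^{(n)}$ be the coefficient of $g^n$ in the variance of mode $j$.
Let $\kappa_{j_1\dots j_k}$ be the coefficient of $g$ in the joint
cumulant, and put
$\varsigma_{j_1\dots j_k}=\dot\kappa_{j_1\dots j_k}
-(b_{j_1}+\dots+b_{j_k})\kappa_{j_1\dots j_k}$.

\begin{proposition}[The first coefficients]\label{firsttwo}
Let $\mathcal S_n=\sum_j\lambda_j^{-s}(b_j\dot c_j^{(n)}-b_j^2c_j^{(n)})$.
Then $\cC_0=\cA_0$, $\cC_1=\mathcal S_1$ and
\begin{equation}\label{C2}
 \cC_2=\mathcal S_2+\sum_k\frac1{k!}\sum_{j_1,\dots,j_k}
 \frac{\varsigma_{j_1\dots j_k}^2}{q_{j_1}\cdots q_{j_k}(G_{j_1}+\dots+G_{j_k})}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\varphi_0=\frac12\langle BPx,x\rangle_H$ and
$\ell'=\ell-\mathsf E(\varphi_0,\cdot)$. Completing the square gives
\[
 \ell\,\mathsf E^{-1}\ell=2\ell(\varphi_0)-\mathsf E(\varphi_0,\varphi_0)
 +\ell'\,\mathsf E^{-1}\ell'.
\]
The first two terms give the sums $\mathcal S_n$, and
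$\mathcal S_0=\cA_0$. If $K(z)$ is the cumulant generating series of $Y$,
then
\[
 \ell'\bigl(e^{\sum z_jx_j}\bigr)
 =e^{K}\Bigl(\dot K-\sum_jb_jz_j\partial_{z_j}K\Bigr).
\]
The bracket vanishes at order zero, because $\dot q_j=2b_jq_j$. At order
one, the identity gives
$\ell'_1({:}x_{j_1}\cdots x_{j_k}{:})=\varsigma_{j_1\dots j_k}$. Use
\eqref{E0} and let $\Lambda\to\infty$.
\end{proof}

We use \eqref{C2} in the Fourier basis, where squares become squared
moduli.

\section{The centered KPZ profile}\label{sec:kpz}

Let $A=-\nu\partial_x^2$ on the mean-zero functions on $\T=\R/\mathbb Z$,
so $\alpha=1/2$. Fix $\sigma\ne0$ and put $a=\sigma^2/2$,
$\gamma=g\sigma/(2\nu)$. Solve
\[
 \mathrm dZ=\nu\partial_x^2Z\dd t+\gamma Z\dd W,\qquad Z(0)=1,
\]
and let $\rho_{g,t}$ be the law of $(\sigma/\gamma)\Pi_\circ\log Z(t)$,
where $\Pi_\circ$ removes the mean.

For $p_1+p_2+p_3=0$ and $E_i=e^{-2rp_i^2}$, define
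\begin{equation}\label{k3}
 \mathsf k(r,\mathbf p)=\frac{\sum_{\rm cyc}p_1^2(E_1-E_2E_3)}{2p_1^2p_2^2p_3^2},
 \qquad\mathsf q_i=\frac{1-e^{-2p_i^2}}{p_i^2},\qquad
 \mathsf b_i=\frac{p_i^2}{e^{2p_i^2}-1},
\end{equation}
and
\begin{align*}
 I_1&=\frac1{16\pi}\sum_{m\ge2}\frac1m
 \Bigl(\frac1{\sqrt{2m-1}}-\frac1{\sqrt m+\sqrt{m-1}}\Bigr),\\
 I_2&=\frac1{24\pi^2}\int_{\R^2}
 \frac{\bigl[\partial_r\mathsf k-(\mathsf b_1+\mathsf b_2+\mathsf b_3)\mathsf k\bigr]^2_{r=1}}
 {\mathsf q_1\mathsf q_2+\mathsf q_2\mathsf q_3+\mathsf q_3\mathsf q_1}\dd p_1\dd p_2 .
\end{align*}
Every term of $I_1$ is positive, and $I_2\ge0$.

\begin{theorem}[KPZ action]\label{kpz}
For every $g\in\R$ and $s>-1/2$, \eqref{expansion} holds with
$\theta=1/4$, and $\cC_n=0$ for odd $n$. For $s=0$ there are even
polynomials $c_j$, of degree at most $2j$, such that for every $M$
\begin{equation}\label{kpzseries}
 t^{3/2}\cA_g(t)=\sum_{j<M}c_j(g)t^{j/2}+O(t^{M/2}).
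\end{equation}
The first two are $c_0=\sigma^2[\zeta(3/2)-1]/(16\sqrt{2\pi\nu})$ and
\[
 c_1(g)=c_{\rm KPZ}\,g^2-\frac{\sigma^2}4,\qquad
 c_{\rm KPZ}=\frac{\sigma^4}{4\nu^3}(I_1+I_2)>0.
\]
\end{theorem}

Appendix~\ref{app:kpz} verifies \eqref{H1}--\eqref{H3}. The map
$\xi\mapsto-\xi$ multiplies $Y_n$ and $U_n$ by $(-1)^{n+1}$, so the odd
coefficients vanish. This proves the first assertion. The values $c_0$
and $c_1(0)$ follow from Poisson summation for $\cA_0$
\cite[Remark~3.3]{A}. From now on $s=0$.

\subsection{The series in \texorpdfstring{$t^{1/2}$}{sqrt t}}

Put $L=(\nu t)^{-1/2}$. Let $\mathsf C_n(L)$ be the coefficient for
$t=\nu=a=1$ on $\R/L\mathbb Z$. Scaling gives
\[
 t^{3/2}\cC_n(t)=a\nu^{-1/2}\bigl(a^{1/2}\nu^{-5/4}t^{1/4}\bigr)^n
 L^{-1}\mathsf C_n(L).
\]
By \eqref{expansion}, $\mathsf C_n(L)=O(L^{1+\delta})$. Thus
\eqref{kpzseries} follows from the next lemma.

\begin{lemma}
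For each $n$, $\mathsf C_n(L)$ equals a Laurent polynomial in $L$ up to
an error $O(L^{-K})$ for every $K$.
\end{lemma}
\begin{proof}
\emph{A smooth cutoff.}
For $\Lambda\ge1/t$, give mode $j$ the weight $e^{-\lambda_j/\Lambda^2}$,
and denote the resulting action of a pair by $\fa'$. Clearly
$\fa'\le\fa$. Test $\fa'$ with the polynomial $\varphi$ of
Lemma~\ref{approx}. The squared norm of its gradient grows by at most
$e^{1/\Lambda}$. For $(Y^{[m]},V^{[m]})$ this gives
$\fa-\fa'\le C(\Lambda^{-2c}+\Lambda^{\eta-1})$. Apply
Lemma~\ref{approx} to $\fa'$, with cutoff $\Lambda^3$, and extract
coefficients as in \eqref{rate}. With $\omega=t\Lambda^2$, we obtain for
some $c'>0$
\begin{equation}\label{soft}
 |\mathsf C_n(L)-\mathsf C_n^\omega(L)|\le CL^C\omega^{-c'},
 \qquad\omega\ge CL^2 .
\end{equation}
Here $\mathsf C_n^\omega$ is \eqref{neumann} on $\R/L\mathbb Z$, with
$G(p)=e^{p^2/\omega}/\mathsf q(p)$ and momenta $0<p^2\le\omega\Lambda$.

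\emph{Cumulants on the circle and on the line.}
Before centering, $Y_n(x)$ is a polynomial in the chaos terms of
$Z(1,x)$. By the diagram formula \cite{Jan}, each cumulant coefficient is
a finite combination of integrals, over connected graphs, of products of
heat kernels. These integrals are positive, and are bounded by moments of
the chaos terms. Lift a spanning tree to $\R$. Terms without winding give
the cumulant on the line. Any other term contains an edge of length at
least $L/C$. For $u\le1$ the heat kernel on the line satisfies
\[
 P_u(x)+|u\partial_uP_u(x)|\le Ce^{-x^2/C}P_{2u}(x).
\]
So the winding terms are $O(e^{-L^2/C})$, and the cumulants on the line
have Gaussian decay in the relative positions. Up to that error, each
Fourier cumulant coefficient is an integer power of $L$ times a fixed
function of the momenta, with all derivatives bounded. The same is true
of its time derivative.

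\emph{Poisson summation.}
Expand \eqref{neumann} in Wick polynomials by the moment--cumulant
formula. A cumulant of order $k$ is $O(g^{k-2})$, so only finitely many
degrees occur. We obtain finitely many sums $L^j\sum F(\mathbf p)$. The
vector $L\mathbf p/2\pi$ runs over the solutions of integer linear
equations, with nonzero entries. The function $F$ is a product of
cumulant functions, powers of $\mathsf q$, and a factor
\[
 \frac{G_{i_1}\cdots G_{i_r}}{\Sigma_0\Sigma_1\cdots\Sigma_r}.
\]
Here $\Sigma_l$ is the sum of $G$ over the legs of the $l$th Wick
polynomial, and $i_l$ is a leg of both the $(l-1)$th and the $l$th. The
factor is therefore at most $\min_l\Sigma_l^{-1}$. Since every momentum
is a leg, it decays like $e^{-\max p_i^2/\omega}$. Its derivatives obey
the same bound up to polynomial factors in $p_i^2/\omega$.

Consequently the restriction $p_i^2\le\omega\Lambda$ can be dropped
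without affecting \eqref{soft}. Every derivative of $F$ has integral
$O(\omega^C)$ on every subspace, with an exponent depending only on $n$.
Remove the conditions $p_i\ne0$ by inclusion--exclusion, and apply Poisson
summation on each resulting lattice. Then $\mathsf C_n^\omega(L)$ is a
Laurent polynomial, with exponents bounded in terms of $n$, up to
$O(\omega^CL^{-K})$ for every $K$.

Choose $\omega$ to be a large power of $L_0$. For every $K$, the function
$\mathsf C_n$ is then within $O(L_0^{-K})$ of such a polynomial on
$[L_0,4L_0]$. The polynomials for $L_0$ and $2L_0$ are close on
$[2L_0,4L_0]$, so their coefficients of $L^j$ differ by
$O(L_0^{-K-j})$. Summing over dyadic $L_0$ proves the lemma.
\end{proof}

\subsection{The first nonlinear coefficient}

\begin{proof}[Completion of the proof of Theorem~\ref{kpz}]
It remains to show that $t\,\cC_2(t)\to a^2\nu^{-3}(I_1+I_2)$.

\emph{The moment equations.}
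Since $Y_1$ is in the second chaos, only third cumulants occur in
\eqref{C2}. For $k_1+k_2+k_3=0$, It\^o's formula gives
\[
 \dot\kappa_{k_1k_2k_3}=-\sum_i\lambda_{k_i}\kappa_{k_1k_2k_3}
 -4\pi^2\sum_{\rm cyc}k_1k_2q_{k_1}q_{k_2},\qquad
 \dot c_k^{(2)}=-2\lambda_kc_k^{(2)}
 -4\pi^2\!\!\sum_{k_1+k_2=-k}\!\!k_1k_2\kappa_{k_1k_2k}.
\]
To justify these equations, restrict the noise to frequencies at most
$N$. The chaos kernels converge as $N\to\infty$. For fixed $k_3=k$, the
source in the first equation is $O(k_1^{-2})$, except for $O(|k|)$ terms
at the cutoff, where it is $O(N^{-1})$. The same bounds hold for
$k_1k_2\kappa_{k_1k_2k}$, so the last sum passes to the limit.

In the scaled variables $p_i=2\pi\sqrt{\nu t}\,k_i$, the source is
$-(p_1p_2p_3)^{-1}\sum_{\rm cyc}(p_1E_1+p_3E_1E_2)$. Integrate it, using
$p_2^2+p_3^2-p_1^2=-2p_2p_3$. The result is
$\kappa=a^2t^2\nu^{-1}\mathsf k(1,\mathbf p)$. In particular $\mathsf k$
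is entire. Apply the maximum principle in the smallest momentum to
\eqref{k3}, and use $\mathsf k(r,\mathbf p)=r^2\mathsf k(1,\sqrt r\,\mathbf p)$.
For $r\le1$ this gives
\[
 |\mathsf k(1,\mathbf p)|+|\partial_r\mathsf k(1,\mathbf p)|
 \le C\langle\mathbf p\rangle^{-4}e^{-\min p_i^2},\qquad
 |\mathsf k(r,\mathbf p)|\le C\langle\mathbf p\rangle^{-4}.
\]
The Riemann sums in \eqref{C2} therefore converge by domination. The
cubic sum gives $I_2$. With $p=p_3$, the sum $\mathcal S_2$ gives
\[
 I=\int(\mathsf b\,\partial_r\mathsf c-\mathsf b^2\mathsf c)_{r=1}\frac{\mathrm dp}{2\pi},
 \quad
 \mathsf c(r,p)=\int_0^re^{-2p^2(r-v)}\mathsf T(v,p)\dd v,\quad
 \mathsf T=-\int p_1p_2\mathsf k\,\frac{\mathrm dp_1}{2\pi}.
\]

\emph{The covariance term.}
By scaling, $\partial_r\mathsf c=\frac32\mathsf c+\frac12p\,\partial_p\mathsf c$
at $r=1$. Integrate by parts and use
$\mathsf b-\frac12p\,\mathsf b'-\mathsf b^2=p^4\sum_{m\ge2}me^{-2(m-1)p^2}$.
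Then
\[
 I=\sum_{m\ge2}m\int_0^1J_m(r)\dd r,\qquad
 J_m(r)=\int p^4e^{-2(m-r)p^2}\mathsf T(r,p)\frac{\mathrm dp}{2\pi}.
\]
We have $-p^2/(p_1p_2)=p/p_1+p/p_2$. By symmetry,
\[
 4\pi^2J_m=\iint e^{-2(m-r)p^2}\frac p{p_1}
 \sum_{\rm cyc}p_1^2(E_1-E_2E_3)\dd p\dd p_1,
\]
where $p$ is integrated first. The terms containing only $E_1$ or only
$E_3$ are odd in $p$. Put $u=r/m$. In the terms $E_1E_2$ and $E_2$, the
variable $p$ is Gaussian given $p_1$, with mean $-up_1$ and variance
$1/(4m)$. The terms $E_1E_2$, then $E_2E_3$ and $E_1E_3$ together, and
then $E_2$, contribute $\pi(2m)^{-2}$ times
\[
 \frac{\sqrt u\,(3-u)}{(2-u)^{3/2}},\qquad-\frac1{2\sqrt u},\qquad
 \frac{1-2u}{2\sqrt{u(1-u)}} .
\]
These are the derivatives of $u^{3/2}(2-u)^{-1/2}$, $-\sqrt u$ and
$\sqrt{u(1-u)}$. Evaluating at $u=1/m$ gives
\[
 m\int_0^1J_m\dd r=\frac1{16\pi m}
 \Bigl(\frac1{\sqrt{2m-1}}-\sqrt m+\sqrt{m-1}\Bigr).
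\]
Hence $I=I_1$.
\end{proof}

\section{The dynamical \texorpdfstring{$\Phi^4_3$}{Phi4 3} model}\label{sec:phi}

Fix $a,\mu,\nu,g>0$ and let $A=\mu-\nu\Delta$ on $\T^3$, so $\alpha=3/2$.
Let $\xi_N$ be space-time white noise mollified at parabolic scale $1/N$,
with a smooth, even, compactly supported probability density. Solve
\begin{equation}\label{model}
 (\partial_t+A)X_N=-gX_N^3+(3gC_{1,N}-9g^2C_{2,N})X_N+\sqrt{2a}\,\xi_N,
 \qquad X_N(0)=0 .
\end{equation}
Here $C_{1,N}=\E\bar Z^2$ and $C_{2,N}=\E[\bar W(\partial_t+A)^{-1}\bar W]$,
where $\bar Z$ is the stationary solution for $g=0$ and
$\bar W=\bar Z^2-C_{1,N}$. The fields $X_N$ converge in probability,
globally in time, to a limit $X$ that does not depend on the mollifier
\cite{H,MW,MoW}. Let $\rho_{g,t}$ be the law of $X(t)$. This is the field
studied in \cite{A}; see Proposition~B.8 and Remark~B.9 there. Adding a
constant to $C_{2,N}$ would affect only the error term in
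\eqref{phiseries}.

For $1<\beta<2$, put
\[
 B_\beta=\sum_{m\ge2}\int_0^1\bigl[(m-r)^{1-\beta}-m^{1-\beta}\bigr]
 \frac{\mathrm dr}{\sqrt r}.
\]
By convexity the bracket is at most $r[(m-1)^{1-\beta}-m^{1-\beta}]$, so
$0<B_\beta\le2/3$. Also $\zeta(\beta-1)<0$. Hence both of the following
constants are positive:
\[
 K_1=\frac{3a^2\,\Gamma(\beta-1)}{2^{\beta+7/2}\pi^{7/2}\nu^3}
 \bigl[1+(\tfrac32-\beta)B_\beta\bigr],\qquad
 K_2=\frac{3a^3\,\Gamma(\beta-1)}{2^{\beta+5}\pi^4\nu^{9/2}}
 (2-\beta)\bigl[1-\zeta(\beta-1)\bigr].
\]

\begin{theorem}[$\Phi^4_3$ action]\label{phi}
For every $s>1/2$, \eqref{expansion} holds with $\theta=1/2$. If
$1/2<s<1$ and $\beta=5/2-s$, then
\begin{equation}\label{phiseries}
 t^\beta\bigl(\cA_g(t)-\cA_0(t)\bigr)
 =K_1g\,t^{1/2}-K_2g^2\,t\log(1/t)+O(t).
\end{equation}
For $1\le s<3/2$, the same holds with error $O(t^{2-s}\log(1/t))$.
\end{theorem}

Appendix~\ref{app:phi} verifies \eqref{H1}--\eqref{H3}, which proves the
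first assertion. For $s<3/2$ we have $\cA_0\asymp t^{-\beta}$, so the
orders $n\ge3$ contribute $O(t^{3/2-\delta})$ to \eqref{phiseries}. It
remains to evaluate $\cC_1$ and $\cC_2$.

\subsection{Two initial layers}

Let $p_v$ be the kernel of $e^{-vA}$ and $\cI$ the Duhamel operator. Let
$Z=Y_0$ be the linear solution started from zero. For $u<t$, its
covariance is
\[
 \mathsf G_{t,u}=\mathsf G_{t-u}-\mathsf G_{t+u},\qquad
 \mathsf G_v=a\int_v^\infty p_{v'}\dd v',\qquad
 0\le\mathsf G_v(x)\le C(v+|x|^2)^{-1/2}.
\]
The counterterms are stationary, while $Z$ is not. The two differences are
\begin{align*}
 \ell_1(t)&=\mathsf G_{2t}(0)=\gamma_1t^{-1/2}+O(1),&
 \gamma_1&=\frac{\sqrt2\,a}{(4\pi\nu)^{3/2}},\\
 \ell_2(t)&=2\int_t^\infty\!\!\int p_v\mathsf G_v^2
 +2\int_0^t\!\!\int p_{t-u}(\mathsf G_{t-u}^2-\mathsf G_{t,u}^2)
 =\gamma_2\log\frac1t+O(1),&\gamma_2&=\frac{a^2}{48\pi^2\nu^3}.
\end{align*}
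The second integral in $\ell_2$ is bounded, because
$\mathsf G_{t+u}\le Ct^{-1/2}$. For the first, replace the kernels by
those of $\R^3$. This changes $\int p_v\mathsf G_v^2$ by $O(v^{-1/2})$,
and leaves
\[
 \frac{a^2}{(4\pi\nu)^3}\int_v^\infty\!\!\int_v^\infty
 \frac{\mathrm dv'\dd v''}{(vv'+v'v''+v''v)^{3/2}}
 =\frac{a^2}{(4\pi\nu)^3}\cdot\frac{2\pi}{3v}.
\]

Expanding \eqref{model} gives $Y_1=\cI(3\ell_1Z-{:}Z^3{:})$ and
$Y_2=\lim_N\cI(-3(Z^2-C_{1,N})Y_1-9C_{2,N}Z)$. Put
$T_k^{(n)}=\dot c_k^{(n)}+2\lambda_kc_k^{(n)}$. Wick's rule gives
$T_k^{(1)}=6\ell_1q_k$ and
\begin{align*}
 T_k^{(2)}={}&6\ell_1c_k^{(1)}-6q_k\sum_lc_l^{(1)}
 +12\int_0^te^{-\lambda_k(t-u)}\widehat{\mathsf G_{t,u}^3}(k)\dd u
 -18\ell_2q_k\\
 &+36\int_0^t\!\!\int p_{t-u}\mathsf G_{t,u}^2
 \bigl[\cos(2\pi k\cdot x)e^{-\lambda_k(t-u)}q_k(u)-q_k(t)\bigr]\dd x\dd u .
\end{align*}
The last two terms are the double contraction of ${:}Z^2{:}$ with
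$\cI{:}Z^3{:}$, combined with $C_{2,N}$. The first equation gives
$|c_k^{(1)}|\le Ct^{-1/2}q_k^2$, hence $\sum_l|c_l^{(1)}|\le C$. Moreover
$\int\mathsf G_{t,u}^3\le C\log(et/(t-u))$, and the last bracket is
$O((1+t\lambda_k)(t-u+|x|^2))$. The bounds on the kernels and on the
bracket hold uniformly in $N$, so the limit is justified by dominated
convergence. For $r\le t$ we conclude that
\begin{equation}\label{sources}
 T_k^{(1)}(r)=6\gamma_1r^{-1/2}q_k(r)+O(t),\qquad
 T_k^{(2)}(r)=-18\gamma_2\log(1/t)\,q_k(r)+O\bigl(t(1+t\lambda_k)\bigr).
\end{equation}

\subsection{Conclusion}

\begin{proof}[Completion of the proof of Theorem~\ref{phi}]
\emph{The covariance terms.}
If $\dot c+2\lambda c=T$, then
\[
 b\dot c-b^2c=bT-c\,\lambda^2\sum_{m\ge2}me^{-2(m-1)t\lambda}.
\]
The errors in \eqref{sources} thus contribute
$O(\sum_k\lambda_k^{-s}e^{-t\lambda_k})=O(t^{1-\beta})$ to $\mathcal S_n$.
A source $T(r)=r^{\vartheta-1}q(r)$ contributes
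$at^{\vartheta-1}\sum_k\lambda_k^{-s}f_\vartheta(t\lambda_k)$, where
\[
 f_\vartheta(x)=e^{-2x}-x\sum_{m\ge2}m\int_0^1
 \bigl(e^{-2(m-r)x}-e^{-2mx}\bigr)r^{\vartheta-1}\dd r .
\]
This function is smooth on $[0,\infty)$ and decays exponentially. The
counting function of $A$ is
$(6\pi^2\nu^{3/2})^{-1}\Lambda^{3/2}+O(1+\Lambda)$. Therefore
\[
 \sum_k\lambda_k^{-s}f_\vartheta(t\lambda_k)
 =\frac{t^{1-\beta}}{4\pi^2\nu^{3/2}}
 \Bigl(\int_0^\infty x^{\beta-2}f_\vartheta\dd x+O(t^{1/2})\Bigr)
\]
for $s<1$. For $s\ge1$ the relative error is $O(t^{3/2-s}\log(1/t))$. The
integral equals $2^{-\beta}\Gamma(\beta-1)(2-D_\vartheta)$, with
\[
 D_\vartheta=(\beta-1)\sum_{m\ge2}m\int_0^1
 \bigl[(m-r)^{-\beta}-m^{-\beta}\bigr]r^{\vartheta-1}\dd r .
\]
Integrating $\partial_r[r^{1/2}(m-r)^{1-\beta}]$ and summing over $m$
gives $(\frac32-\beta)B_\beta+D_{1/2}=1$. For $\vartheta=1$, the $m$th
term is
\[
 (m-1)^{2-\beta}-m^{2-\beta}+(m-1)^{1-\beta}-(\beta-1)m^{1-\beta},
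\]
whence $D_1=\beta+(2-\beta)\zeta(\beta-1)$. With \eqref{sources}, this
gives the two terms in \eqref{phiseries}.

\emph{The remaining part of $\cC_2$.}
We show that the last sum in \eqref{C2} is $O(t\cA_0)$. Only cumulants of
orders two and four occur. For order two,
$|\varsigma|\le Ct^{-1/2}q_k$. The contribution is at most
$Ct^{-1}\sum_k\lambda_k^{-s}q_k\le Ct\cA_0$, by \eqref{trace}.

For order four and $k_0+\dots+k_3=0$, the cumulant $\kappa$ is the sum of
\[
 \kappa'=-6\int_0^te^{-(t-r)\sum_i\lambda_{k_i}}q_{k_1}q_{k_2}q_{k_3}(r)\dd r
\]
and the three terms obtained by exchanging $k_0$ with another index. Put
$\mathsf t=\min(t,1/\sum_i\lambda_{k_i})$. Split the integral at $t/2$ and
use $r\dot q\le q$. This gives
$|\kappa'|+t|\dot\kappa'|\le C\mathsf t\,q_{k_1}q_{k_2}q_{k_3}$. Now
\[
 q_{k_0}\sum_iG_{k_i}\ge\lambda_{k_0}^s,\qquad
 \mathsf t^2\le Ct^{1/2}q_{k_0}(q_{k_1}q_{k_2}q_{k_3})^{1/6}.
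\]
By Young's convolution inequality, the contribution is at most
\[
 Ct^{-3/2}\sum_{k_0}\lambda_{k_0}^{-s}q_{k_0}
 \Bigl(\sum_kq_k^{7/4}\Bigr)^2\le Ct\cA_0,
\]
since $\sum_kq_k^{7/4}\le Ct^{1/4}$.
\end{proof}

\section{Further remarks}

\paragraph{Sharpness.}
The range $s>\alpha-1$ is exactly the range in which the Gaussian law has
a second moment in $H_s$. The gains $\theta$ cannot be improved, because
$c_{\rm KPZ}$ and $K_1$ are nonzero. The loss $\delta$ in
\eqref{expansion} cannot be removed for $\Phi^4_3$, because $K_2\ne0$. In
particular, that action has no expansion in pure powers of $t$.

\paragraph{What remains open.}
For $\Phi^4_3$, the expansion \eqref{expansion} holds to all orders, but
we have reduced its coefficients to powers and logarithms only as far as
\eqref{phiseries}. We expect each $\cC_n$ to have such an expansion. The
proof in Section~\ref{sec:kpz} does not give it, since the rescaled
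weight $(\mu t+|p|^2)^s$ is not uniformly smooth at $p=0$. We also make no
claim about the convergence of either series.

\appendix

\section{The KPZ realization}\label{app:kpz}

In both models we obtain derivatives in $\tau$ from bounds at real $\tau$.
A crude complex bound costs only a logarithm.

\begin{lemma}[Two constants]\label{two}
Let $F$ be Banach-valued, holomorphic and bounded by $B$ on
$|\tau-1|<1/2$. Suppose $\|F\|\le b\le B$ on the real diameter. Then
$\|F'(\tau)\|\le Cb\log(eB/b)$ for real $|\tau-1|\le1/4$.
\end{lemma}
\begin{proof}
For $|\tau-1|\le3/8$, the harmonic measure of the arc of a half-disc is at
most $C|\operatorname{Im}\tau|$. The maximum principle for $\log\|F\|$
gives $\|F(\tau)\|\le b(B/b)^{C|\operatorname{Im}\tau|}$. Apply Cauchy's
estimate with radius $(8\log(eB/b))^{-1}$.
\end{proof}

\subsection{The remainder}

Solve $\mathrm dZ^\tau=\tau\nu\partial_x^2Z^\tau\dd r+\gamma\sqrt\tau Z^\tau\dd W$
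from $1$, and put $Y^\tau=(\sigma/\gamma)\Pi_\circ\log Z^\tau(t)$. Its law
is $\rho_{g,\tau t}$. Write $Z^\tau=\sum_n\gamma^nZ_n^\tau$ for the chaos
expansion, and let $Y_n^\tau$ be the Taylor coefficients of $Y^\tau$ in
$g$. They have degree at most $n+1$, and are centered by translation
invariance.

Let $P_u$ be the periodic heat kernel. For complex $|\tau-1|<1/2$,
$u\le1$ and $\chi<1/2$, Parseval gives $\|P_{\tau u}\|_{L^2}^2\le Cu^{-1/2}$
and $\|P_{\tau u}(\cdot+z)-P_{\tau u}\|_{L^2}^2\le C|z|^{2\chi}u^{-1/2-\chi}$.
Integrating over the time simplex,
\[
 \|Z_n^\tau(t,x)\|_2^2\le\frac{C^nt^{n/2}}{\Gamma(1+n/2)},\qquad
 \|Z_n^\tau(t,x+z)-Z_n^\tau(t,x)\|_2^2
 \le\frac{C^n|z|^{2\chi}t^{n/2-\chi}}{\Gamma(1+n/2-\chi)}.
\]
Hypercontractivity costs $C_p^n$, the derivative $D$ costs $\sqrt n$, and
Cauchy's estimate controls $\partial_\tau$. For bounded $\gamma$, the
fields $\partial_\gamma^kZ^\tau$ and their derivatives $D$ and
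$\partial_\tau$ are therefore $O(t^{k/4})$ in every $L^p(\Omega)$. Their
spatial increments are $O(t^{(k-1)/4}|z|^\chi)$.

For every $p$, $\E Z(t,x)^{-p}$ is bounded uniformly in $x$, $t\le2$ and
bounded real $\gamma$. This is \cite[Lemma~G.1]{A}, which adapts
\cite{MN} to the circle. By the chain rule, $\log Z^\tau$ obeys the same
bounds for $k\ge1$. The increment bounds control the norm of $H^{\chi'}$
for $\chi'<\chi$, and $H^{\chi'}\subset H_s$ if $\chi'\ge-s$. Taylor's
formula in $\gamma$ now proves \eqref{H3}.

\subsection{Smoothing by the polymer kernel}

Take $\tau=1$ and let $\mathcal G$ be the propagator of the equation for
$Z$. Then
\[
 DY[h]=\sigma\Pi_\circ\int_0^tT_{r,t}h_r\dd r,\qquad
 T_{r,r'}(x,y)=\frac{\mathcal G(r,y;r',x)Z(r,y)}{Z(r',x)} .
\]
These operators satisfy $T_{r,r''}=T_{r',r''}T_{r,r'}$ and $T_{r,r'}1=1$.
Write $T=\sum_n\gamma^nT^{(n)}$ as a formal series and put $u=r'-r$. Then
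$T^{(0)}=P_u$, and $T^{(n)}1=0$ for $n\ge1$. This cancellation gives
almost a full derivative.

\begin{lemma}
For $0\le\chi<1$, $\delta>0$, $p<\infty$ and $0\le r<r'\le t\le1$,
\[
 \bigl\|\,\|T^{(n)}_{r,r'}\|_{L^2\to H^\chi}\bigr\|_p\le Ct^{n/4}u^{-\chi/2-\delta}.
\]
\end{lemma}
\begin{proof}
\emph{One scale.}
The inequality $P_u^2\le Cu^{-1/2}P_{u/2}$ and induction in the mild
equation give $\|\mathcal G_n\|_2^2\le Cu^{(n-1)/2}P_{u/2}(x-y)$ for the
$n$th chaos of $\mathcal G$. Hence
$\|T^{(n)}(x,y)\|_p\le Ct^{n/4}u^{-1/2}e^{-d(x,y)^2/(Cu)}$.

Cut $\T$ into $\lceil u^{-1/2}\rceil$ equal arcs $J_i$. The
Hilbert--Schmidt norm of the block $J_i\times J_{i+l}$ is
$O(t^{n/4}e^{-l^2/C})$ in every $L^p$. The maximum over $i$ costs
$u^{-1/(2p)}$. Summing over $l$ proves the case $\chi=0$.

If $n\ge1$, we may subtract from $f$ its mean $f_i$ on $J_i$ when
computing $T^{(n)}f$ on $J_i$. For $0<\chi<1$, the Gagliardo seminorm
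gives
$\sum_i\|f-f_i\|_{L^2(J_{i+l})}^2\le C\langle l\rangle^3u^\chi\|f\|_{H^\chi}^2$.
Thus
\begin{equation}\label{kills}
 \bigl\|\,\|T^{(n)}_{r,r'}\|_{H^\chi\to L^2}\bigr\|_p\le Ct^{n/4}u^{\chi/2-\delta}
 \qquad(n\ge1).
\end{equation}

\emph{Summing the scales.}
Put $u_i=2^{-i}u$ and $r_i=r'-u_i$. The operators $P_{u_i}T_{r,r_i}$ start
at $P_u$ and converge coefficientwise to $T_{r,r'}$. Telescoping gives,
for $n\ge1$,
\[
 T^{(n)}_{r,r'}=P_{u_1}T^{(n)}_{r,r_1}
 +\sum_{i\ge1}\sum_{j=1}^nP_{u_{i+1}}T^{(j)}_{r_i,r_{i+1}}T^{(n-j)}_{r,r_i}.
\]
The first term is bounded by the case $\chi=0$ and heat smoothing. Choose
$\chi<\chi'<1$. By induction on $n$ and \eqref{kills}, the term $(i,j)$ is
at most $Ct^{n/4}u_i^{-\chi/2}u_i^{\chi'/2-\delta}u^{-\chi'/2-\delta}$.
This is summable in $i$ when $2\delta<\chi'-\chi$.
\end{proof}

Cauchy--Schwarz in time gives
$\|\,\|DY_n\|_{\cK\to H^\chi}\|_p\le Ct^{n/4+(1-\chi)/2-\delta}$. Since
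$q_j^{-1/2}\lambda_j^{-\delta}\le C(t^{-1/2}+\lambda_j^{1/2-\delta})$, the
cases $\chi=0$ and $\chi=1-2\delta$ prove \eqref{H1}. By (G1) and
\eqref{H1} at time $\tau t$, the coordinates of $Y_n^\tau$ satisfy the
bound in \eqref{H2} for real $\tau$. For complex $\tau$ they are
holomorphic and bounded in $L^2(\Omega)$. Lemma~\ref{two} gives \eqref{H2};
the factor $\log(e\lambda_j/t)$ is absorbed by $\delta$.

\section{The \texorpdfstring{$\Phi^4_3$}{Phi4 3} realization}\label{app:phi}

Here $\cK=L^2(\R\times\T^3)$, $\mathscr C^\chi=B^\chi_{\infty,\infty}$,
$N$ is dyadic, and time norms are taken on $[0,t]$. Fix
$0<\eps<\min(1/100,s-1/2)$, so that $\mathscr C^{-1/2-\eps}\subset H$. We
use the standard product and heat estimates of \cite{BCD}.

Let $X_N^\tau$ solve, from zero,
\[
 (\partial_r+\tau A)X=\tau\bigl(-gX^3+(3gC^\tau_{1,N}-9g^2C^\tau_{2,N})X\bigr)
 +\sqrt{2a\tau}\,\xi_N .
\]
The constants are defined as in \eqref{model}, with
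$\tau^{-1}\partial_r+A$ in place of $\partial_t+A$. Their Fourier
expressions are holomorphic in $|\tau-1|<1/2$ and bounded by $CN^C$. For
real $\tau$, the change of time $r\mapsto\tau r$ gives \eqref{model} for
another white noise and a stretched mollifier. Thus
$Y^\tau=\lim_NX_N^\tau(t)$ has law $\rho_{g,\tau t}$.

Write the linearized operator as $\mathscr L+\mathcal V$, where
$\mathscr L=\partial_r-\tau\nu\Delta$. Let $\fh_N$ solve
$(\mathscr L+\mathcal V)\fh=0$ with $\fh(0)=1$. Let $\mathsf M_Nh$ be the
value at time $t$ of the solution of
$(\mathscr L+\mathcal V)f=\sqrt{2a\tau}\,h$, $f(0)=0$. Then $DX_N^\tau(t)$
is $\mathsf M_N$ composed with mollification. The quotient by $\fh$
removes the potential:
\begin{equation}\label{doob}
 (\mathscr L+\mathcal V)(\fh v)=\fh\,(\mathscr Lv-\fb\cdot\nabla v),\qquad
 \fb=2\tau\nu\nabla\log\fh .
\end{equation}
If $\mathscr Lv=F$, $v(0)=0$ and $0\le\vartheta\le1$, then
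\begin{equation}\label{heat}
 \|v\|_{CH^{1-\chi-\vartheta}}+\|v\|_{L^2H^{2-\chi-\vartheta}}
 \le Ct^{\vartheta/2}\|F\|_{L^2H^{-\chi}}.
\end{equation}

\subsection{Complex couplings}

We use three results from \cite{H}, applied after the change of time.
Give the noise a homogeneity slightly above $-5/2-\eps$. Write
$\mathcal D^\eta$ for the modelled distributions of order $5/4$ with
exponent $\eta$ at time zero, and $\mathcal P$ for the abstract Duhamel
operator from time zero.
\begin{enumerate}[label=(R\arabic*)]
\item The renormalized models, and the stochastic convolutions in
$C\mathscr C^{-1/2-\eps}$, are bounded in every $L^p(\Omega)$. For some
$c_*>0$, their distance at levels $N$ and $2N$ is $O(N^{-c_*})$ in every
$L^p(\Omega)$ \cite[Theorems~10.7 and~10.22, Proposition~9.5]{H}. These
estimates see the mollifier only through its support and finitely many
derivatives. So they are uniform in $\tau\in[1/2,3/2]$.
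\item $X_N^\tau$ is the reconstruction of the solution in
$\mathcal D^{-1/2-\eps}$ of
$\Phi=\mathcal P(\sqrt{2a}\,\boldsymbol\xi+\mathsf m\Phi-g\Phi^3)$, where
$\boldsymbol\xi$ is the noise symbol
\cite[Propositions~9.8 and~9.10]{H}. Here $\mathsf m=-\mu+3gd_1-9g^2d_2$,
and the $d_i$ are the differences between our constants and those of
\cite{H}. They converge at a polynomial rate, because the two Green
functions differ by a kernel that is two orders less singular.
\item If the exponents of the factors are at most their lowest
homogeneities, they add under products \cite[Proposition~6.12]{H}. For
such an exponent $\eta>-2$, the operator $\mathcal P$ maps into
$\mathcal D^{\eta+2-2\chi}$ with norm $O(t^\chi)$
\cite[Proposition~6.16, Theorem~7.1, Lemma~7.3]{H}. These operations and
reconstruction are locally Lipschitz in the model, with constants
polynomial in its norm.
\end{enumerate}
At fixed $N$ the models are Lipschitz in $\tau$, with a constant of size
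$N^C$ in every $L^p$. A grid in $\tau$ of polynomial size in $N$, and a
large $p$, move the supremum over $\tau$ inside the expectations in (R1).
Decreasing $c_*$, we obtain a random variable $\mathfrak R$ with all
moments. It bounds, for all $N$ and $\tau$, the norms in (R1), the
distances multiplied by $N^{c_*}$, and $N^{-C}\|\xi_N\|_{C^3}$.

\begin{lemma}[Local bounds]\label{local}
There is $C_*$ with the following property for small $t$. Let
$R\ge\max(2,\mathfrak R)$, and let $\varrho\ge1$ be such that
$\Gamma:=R^{C_*}\varrho\le t^{-1/2+4\eps}$. Then, for complex
$|g|\le\varrho$, all $N$ and real $|\tau-1|\le1/2$,
\[
 \|X_N\|_{C\mathscr C^{-1/2-\eps}}+\|\fh_N-1\|_{C\mathscr C^{1-2\eps}}\le\Gamma,
 \quad\|\fh_N-1\|_\infty\le\tfrac12,\quad
 \|Q^{-1/2}A^{-2\eps}\mathsf M_N\|_{\cK\to L^2}\le Ct^{-2\eps}.
\]
Let $F_N$ be any of $X_N$, $\fh_N-1$, $\mathsf M_N$, and let $b$ be its
bound above, $\Gamma$ or $Ct^{-2\eps}$. Then $F_N$ is holomorphic in $g$.
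Its Taylor coefficients $F_{N,n}$ converge as $N\to\infty$ in
$C^1(|\tau-1|\le1/4)$, and
\begin{equation}\label{coeff}
 \|F_{N,n}\|+\|\partial_\tau F_{N,n}\|\le C(n+1)\,b\,\varrho^{-n}\log^2(1/t).
\end{equation}
\end{lemma}
\begin{proof}
\emph{The field and the weight.}
The cube in (R2) has exponent $-3/2-3\eps$. Mapping it back to
$\mathcal D^{-1/2-\eps}$ gains $t^{1/2-\eps}$. The linear term gains at
least $t^{1-2\eps}$, and $|\mathsf m|\le C\varrho^2$. So the equation is a
contraction on a ball of radius $R^C$, holomorphically in $g$. The
nonlinear part of $\Phi$ lies in $\mathcal D^{1/2-3\eps}$ and has only
nonnegative homogeneities. This gives the bound on $X_N$.

Differentiate with respect to a constant initial condition. Then $\fh$ is
the reconstruction of
\[
 \Upsilon=\mathbf1+\mathcal P\bigl((\mathsf m-3g\Phi^2)\Upsilon\bigr).
\]
The product has exponent $-1-2\eps$, so this is a contraction in
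$\mathcal D^0$. It follows that $\Upsilon-\mathbf1$ has norm at most
$R^C\varrho$ in $\mathcal D^{1-2\eps}$. Its nonzero homogeneities are at
least $1-2\eps$. Thus $\fh-1$ is parabolically H\"older of that order up
to time zero, where it vanishes. In particular
$\|\fh-1\|_\infty\le C\Gamma t^{1/2-\eps}\le1/2$. For complex $g$, the
equations for $X_N$ and $\fh_N$ hold by analytic continuation.

\emph{The response.}
By \eqref{doob}, $\mathsf Mh=\fh v(t)$, where
$\mathscr Lv=\fb\cdot\nabla v+\sqrt{2a\tau}\,h/\fh$. We have
$\|\fb\|_{\mathscr C^{-2\eps}}\le C\Gamma$, hence
$\|\fb\cdot\nabla v\|_{H^{-3\eps}}\le C\Gamma\|v\|_{H^{1+3\eps}}$. In
\eqref{heat} with $\chi=3\eps$, this term carries the small factor
$\Gamma t^{1/2-3\eps}$. Therefore $\|v(t)\|_{H^{1-3\eps}}\le C\|h\|$ and
$\|v(t)\|_{L^2}\le Ct^{(1-3\eps)/2}\|h\|$. Both bounds pass to $\fh v$,
because
\[
 \|\fh v\|_{H^{1-3\eps}}\le C\|\fh\|_\infty\|v\|_{H^{1-3\eps}}
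 +C\|\fh\|_{\mathscr C^{1-2\eps}}\|v\|_{L^2}.
\]
They imply the bound on $\mathsf M_N$.

\emph{The derivative in $\tau$.}
The three fixed points are Lipschitz in their data, so
$\|F_N-F_{2N}\|\le bt^{-C}N^{-c_*}$. By Cauchy's estimate in $g$, for real
$\tau$,
\[
 \|F_{N,n}-F_{2N,n}\|\le b\varrho^{-n}\min(2,t^{-C}N^{-c_*}).
\]
At fixed $N$ the equations are classical. Picard iteration in
$C([0,t];C^2)$ solves them for complex $|\tau-1|<1/2$ and
$|g|\le(N/t)^{-C}$, with bound $(N/t)^C$. Thus $F_{N,n}$ is holomorphic in
$\tau$ and bounded by $(N/t)^{C(n+1)}$. By Lemma~\ref{two},
differentiating the last difference costs a factor $C(n+1)\log(2N/t)$.
The same applies to $F_{1,n}$. Summing over dyadic $N$ proves the
convergence and \eqref{coeff}.
\end{proof}

Take $R=t^{-\eps/C_*}$ and $\varrho=t^{-1/2+5\eps}$. The event
$\Omega_t=\{\mathfrak R\le R\}$ has probability $1-O(t^K)$ for every $K$.
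The $n$th Taylor coefficient of $X_N^\tau(t)$ is an odd polynomial in
$\xi$, of degree at most $2n+1$. By (G2), the convergence and the bounds
\eqref{coeff} on $\Omega_t$ hold in every $L^p(\Omega)$. Call the limits
$Y_n^\tau$. We obtain
\[
 \bigl\|\,\|Q^{-1/2}A^{-2\eps}DY_n\|_{\rm op}
 +\|Q^{-1/2}A^{-2\eps}DV_n\|_{\rm op}\bigr\|_p
 \le Ct^{n(1/2-5\eps)-3\eps}.
\]
Since $\eps$ is arbitrarily small, this is \eqref{H1}. As $V_n$ is
centered, (G1) gives \eqref{H2}.

\subsection{Moments outside the good event}

To prove \eqref{H3} we need a polynomial bound on $\Omega_t^c$. The
argument follows the strategy of \cite[Section~4.4]{A}. It is shorter
here, because the weights are exact and there is no spectral projection.

\begin{lemma}\label{moments}
Fix $g>0$ and $p<\infty$. For small $t$, uniformly in $N$ and
$|\tau-1|\le1/4$,
\[
 \bigl\|\,\|X_N^\tau(t)\|_H+\|\partial_\tau X_N^\tau(t)\|_H
 +\|DX_N^\tau(t)\|_{\cK\to L^2}\bigr\|_p\le Ct^{-1}.
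\]
\end{lemma}
\begin{proof}
\emph{A shifted noise.}
Choose $R_0\ge2$ such that $\Omega_0=\{\mathfrak R\le R_0\}$ has
probability at least $1/2$. Fix a noise in $\Omega_0$, and apply
Lemma~\ref{local} with $\varrho=1+2g$. The reference fields $X,\fh$ are
bounded by a constant, and their $\tau$-derivatives by $C\log^2(1/t)$.
After a shift of the noise by $h\in\cK$, the solution is $X+\fh v$. By
\eqref{doob},
\[
 \mathscr Lv=\fb\cdot\nabla v-\mathfrak pv^2-\mathfrak cv^3+f,\qquad
 \mathfrak p=3\tau gX\fh,\quad\mathfrak c=\tau g\fh^2,\quad
 f=\sqrt{2a\tau}\,h_N/\fh,
\]
with $v(0)=0$. Here $\mathfrak c\ge1/C$, and $\mathfrak p$ is bounded in
$\mathscr C^{-1/2-\eps}$.

Solve $-\partial_r\fw=\tau\nu\Delta\fw-\operatorname{div}(\fb\fw)$ with
$\fw(t)=1$. This is a contraction in $C\mathscr C^{3/4}$, with gain
$t^{1/8-\eps}$. So $\fw$ is bounded in that space and
$1/2\le\fw\le2$. If $\mathscr Lz=\fb\cdot\nabla z+F$, integration by parts
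gives
\begin{equation}\label{entropy}
 \frac{\mathrm d}{\mathrm dr}\int\fw\,\phi(z)
 +\tau\nu\int\fw\,\phi''(z)|\nabla z|^2=\int\fw\,\phi'(z)F .
\end{equation}
With $\delta_y$ denoting a spatial increment, Besov duality gives
\begin{equation}\label{dual}
 |\langle\fw\mathfrak p,\psi\rangle|\le C\|\psi\|_{L^1}
 +C\sup_y|y|^{-3/5}\|\delta_y\psi\|_{L^1}.
\end{equation}

\emph{The shifted state.}
Take $\phi(v)=v^4$ and put $u=v|v|$. Since
$|x^5-y^5|\le C(|x|^3+|y|^3)\,\bigl|x|x|-y|y|\bigr|$, \eqref{dual} gives
$|\langle\fw\mathfrak p,v^5\rangle|\le C\|v^3\|_{L^2}\|u\|_{H^{3/5}}$.
Thus
\[
 \frac{\mathrm d}{\mathrm dr}\int\fw u^2
 +C^{-1}\bigl(\|\nabla u\|_{L^2}^2+\|v^3\|_{L^2}^2\bigr)
 \le C\|v^3\|_{L^2}\bigl(\|u\|_{H^{3/5}}+\|f\|_{L^2}\bigr).
\]
Young, interpolation and Gronwall give
$\|v^3\|_{L^2L^2}+\|v^2\|_{L^2H^1}\le C\|h\|$. Hence
$\mathfrak pv^2+\mathfrak cv^3$ has norm at most $C\|h\|$ in
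$L^2H^{-3/5}$. Apply \eqref{heat} with $\chi=3/5$, and absorb the drift
using $\|\fb\cdot\nabla v\|_{H^{-3/5}}\le C\|v\|_{H^{11/10}}$. We get
\begin{equation}\label{state}
 \|v\|_{CL^2}+\|v\|_{L^2H^{7/5}}\le C\|h\|,\qquad
 \|v\|_{L^2H^{11/10}}\le Ct^{3/20}\|h\| .
\end{equation}

\emph{The shifted response.}
Let $\mathscr Lz=\fb\cdot\nabla z-2\mathfrak pvz-3\mathfrak cv^2z+F$ and
$z(0)=0$. With primes denoting translates,
\[
 v'z'^2-vz^2=(v'z'+vz)(z'-z)+zz'(v'-v).
\]
Use \eqref{dual}, $H^{11/10}\subset B^{3/5}_{3,\infty}$ and
$\|z\|_{L^3}^2\le C\|z\|_{L^2}\|z\|_{H^1}$. They give
\[
 |\langle\fw\mathfrak p,vz^2\rangle|\le C\|vz\|_{L^2}\|z\|_{H^{3/5}}
 +C\|v\|_{H^{11/10}}\|z\|_{L^2}\|z\|_{H^1}.
\]
For $\phi(z)=z^2$, the dissipation in \eqref{entropy} controls
$\|\nabla z\|_{L^2}^2+\|vz\|_{L^2}^2$. Therefore
\[
 \frac{\mathrm d}{\mathrm dr}\int\fw z^2
 \le C\bigl(1+\|v\|_{H^{11/10}}^2\bigr)\|z\|_{L^2}^2+C\|F\|_{H^{-3/5}}^2 .
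\]
By \eqref{state},
$\|z(t)\|_{L^2}\le C\exp(Ct^{3/10}\|h\|^2)\|F\|_{L^2H^{-3/5}}$.

The Malliavin derivative in a direction $k$ is $\fh z(t)$, with
$F=\sqrt{2a\tau}\,k_N/\fh$. The derivative $z=\partial_\tau v$ has source
\[
 F=\nu\Delta v+\partial_\tau\fb\cdot\nabla v-v^2\partial_\tau\mathfrak p
 -v^3\partial_\tau\mathfrak c+\partial_\tau f,\qquad
 \|F\|_{L^2H^{-3/5}}\le C\log^2(1/t)\|h\| .
\]
At the shifted noise, the random variable in the lemma is thus at most
$Ct^{-1}(1+\|h\|)\exp(Ct^{3/10}\|h\|^2)$.

\emph{Isoperimetry.}
By Borell's inequality \cite{Bor}, the set $\Omega_0+\{\|h\|\le r\}$ has
inner probability at least $1-e^{-r^2/2}$. The lemma follows once
$Cpt^{3/10}\le1/4$.
\end{proof}

Consider the Taylor remainder of order $m$ at level $N$. On $\Omega_t$,
\eqref{coeff} bounds its derivatives $D$ and $\partial_\tau$ by
$Ct^{-1}(g/\varrho)^{m+1}\le Ct^{m/4-1}$. On $\Omega_t^c$,
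Lemma~\ref{moments}, the moments of the coefficients and H\"older's
inequality give $O(t^K)$ in $L^p$ for every $K$. These bounds are uniform
in $N$ and $|\tau-1|\le1/4$. By Lemma~\ref{moments},
$X_N^\tau(t)\to Y^\tau$ in $L^p(\Omega;H)$ as well as in probability. The
Lipschitz bound in $\tau$ passes to the limit. So does the operator bound
on $D$, by closedness of $D$ and Mazur's lemma. This proves \eqref{H3}
with $\theta=1/2$.

\section*{Notation and proof dependencies}

Throughout, $\tau$ is the time dilation, $\Lambda$ the spectral cutoff of
the tests, and $N$ the regularization of the noise. Theorem~\ref{principle}
uses only Lemmas~\ref{appell}--\ref{approx}. Appendix~\ref{app:kpz}
supplies its hypotheses for Theorem~\ref{kpz}. Lemmas~\ref{two},
\ref{local} and~\ref{moments}, in that order, supply them for
Theorem~\ref{phi}. The only estimate imported from \cite{A} is the bound
on inverse moments in Appendix~\ref{app:kpz}.

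\begin{thebibliography}{99}\small
\bibitem{AW} R. Adamczak and P. Wolff, Concentration inequalities for
non-Lipschitz functions with bounded derivatives of higher order,
\emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows
in Metric Spaces and in the Space of Probability Measures}, 2nd ed.,
Birkh\"auser, 2008.
\bibitem{Ans} M. Anshelevich, Appell polynomials and their relatives,
\emph{Int. Math. Res. Not.} (2004).
\bibitem{A} O. J. Assaad, Small-time Wasserstein action for KPZ and
$\Phi^4_3$, arXiv:2610.38785.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier
Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan, A dimension-free
bound on the Poincar\'e constant of isotropic log-concave measures,
arXiv:2610.07728.
\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space,
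\emph{Invent. Math.} 30 (1975).
\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail
estimates for Gaussian rough differential equations, \emph{Ann. Probab.}
41 (2013).
\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi and W. Zhao, Ergodicity of
infinite volume $\Phi^4_3$ at high temperature, arXiv:2508.07776.
\bibitem{H} M. Hairer, A theory of regularity structures, \emph{Invent.
Math.} 198 (2014).
\bibitem{JP} A. Jagannath and N. Perkowski, A simple construction of the
dynamical $\Phi^4_3$ model, arXiv:2108.13335.
\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge
University Press, 1997.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach
Spaces}, Springer, 1991.
\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative
entropy inequality: an illustration on growth models, \emph{J. Math.
Pures Appl.} 84 (2005).
\bibitem{MoW} A. Moinat and H. Weber, Space-time localisation for the
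dynamic $\Phi^4_3$ model, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{MW} J.-C. Mourrat and H. Weber, The dynamic $\Phi^4_3$ model
comes down from infinity, \emph{Comm. Math. Phys.} 356 (2017).
\bibitem{MN} C. Mueller and D. Nualart, Regularity of the density for the
stochastic heat equation, \emph{Electron. J. Probab.} 13 (2008).
\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related
Topics}, 2nd ed., Springer, 2006.
\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach
spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206,
Springer, 1986.
\bibitem{SZZ} H. Shen, R. Zhu and X. Zhu, An SPDE approach to perturbation
theory of $\Phi^4_2$: asymptoticity and short distance behavior,
arXiv:2108.11312.
\bibitem{Shi} I. Shigekawa, De Rham--Hodge--Kodaira's decomposition on an
abstract Wiener space, \emph{J. Math. Kyoto Univ.} 26 (1986).
\end{thebibliography}

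\end{document}
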